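\documentclass[conference,10pt]{IEEEtran}

\usepackage{amsmath,amssymb,mathtools,url}

\newcommand{\NNO}{\mathbb{N}}
\newcommand{\Dst}{\mathcal{D}}
\newcommand{\Dinf}{\mathcal{D}_{\infty}}
\newcommand{\Dany}{\mathcal{D}_{*}}
\newcommand{\Mlt}{\mathcal{M}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Kl}{\mathcal{K}\ell}
\newcommand{\ket}[1]{|\,#1\,\rangle}
\newcommand{\bigket}[1]{\big|\,#1\,\big\rangle}
\newcommand{\supp}{\mathit{supp}}
\newcommand{\var}{\mathit{var}}
\newcommand{\acc}{\mathit{acc}}
\newcommand{\pml}{\mathit{pml}}
\newcommand{\zip}{\mathit{zip}}
\newcommand{\mzip}{\mathit{mzip}}
\newcommand{\gzip}{\mathit{gzip}}
\newcommand{\idmap}{\mathrm{id}}
\newcommand{\klafter}{\mathbin{\odot}}
\newcommand{\chanto}{\mathrel{\ooalign{$\to$\cr\hfil$\circ$\hfil\cr}}}
\newcommand{\QED}{\hspace*{\fill}$\square$}

\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{lemma}[theorem]{\textbf{Lemma}}
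\newtheorem{proposition}[theorem]{\textbf{Proposition}}
\newtheorem{corollary}[theorem]{\textbf{Corollary}}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}[1][Proof]%
  {\begin{trivlist}\item[\hskip\labelsep{\bfseries #1}]}%
  {\end{trivlist}}

\begin{document}

\title{From Multisets over Distributions \\ to Monads over Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multisets distribute over probability distributions, via Jacobs'
parallel multinomial law. This article determines how far that theorem
extends. A finitary monad on sets distributes over the monad of
countable distributions if and only if it is presented by equations in
which neither side repeats a variable. A finitary functor does so if
and only if it is analytic, apart from its value at the empty set. The
law is then unique, and is given by independent sampling. For finite
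distributions the same classification holds among the laws that are
continuous in the probabilities, and without continuity both the
classification and uniqueness are shown to fail. Several results do
hold for all laws over finite distributions: the parallel multinomial
law and multizip are unique, lists and multisets are the only
non-trivial quotients of the list monad that admit a law, and no
non-trivial monad with a Taylor term admits one.
\end{abstract}

\section{Introduction}\label{IntroSec}

Two monads can be composed when one distributes over the
other~\cite{Beck69}. For probabilistic computation one would thus like
to know which monads $S$ admit a distributive law $S\Dst \Rightarrow
\Dst S$, where $\Dst$ is the distribution monad. An argument of
Plotkin rules out the powerset monad, see~\cite{VaraccaW06,ZwartM22}.
The multiset monad $\Mlt$ does have such a law, as is implicit
in~\cite{KeimelP17}. Jacobs~\cite{Jacobs21} described it explicitly,
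as the \emph{parallel multinomial law} $\pml$. He proved that it is a
law for the fixed-size multiset functors $\Mlt[K]$ and for the monad
$\Mlt$, and that $\Mlt[K]$, lifted to channels, is monoidal via a
`multizip' operation. Kozen and Silva~\cite{KozenS23} later derived
the law from the one for lists.

These existence results are instances of a general construction.
Analytic functors distribute over commutative
monads~\cite{MiliusPS09}, and so do monads presented by linear
equations~\cite{ManesM07}, an idea that goes back to
Gautam~\cite{Gautam57}. Over affine monads like $\Dst$ the equations
may also drop variables~\cite{DahlqvistPS18}. A uniform account, in
terms of structural rules, is given by Fujii, Tsai, Montacute and
Hasuo~\cite{FujiiTMH26}. In the probabilistic case all of this yields
one law: take an independent sample at each position of a term.

Less is known in the converse direction. The necessary conditions
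in~\cite{ParlantRSW20} concern this canonical construction only, and
it is pointed out in~\cite{FujiiTMH26} that when the construction
fails, other laws may still exist. Zwart and Marsden~\cite{ZwartM22}
exclude all laws, for theories containing terms of certain special
shapes. Over the powerset monad there is a recent complete answer for
accessible functors, by Goncharov, Hofmann, Nora, Schr\"oder and
Wild~\cite{GoncharovHNSW26}: a law exists precisely when weak
pullbacks are preserved, and it is then unique. For probability, Bloch
and Fritz~\cite{BlochF26} show that the product is the only natural
way to form a joint distribution. From there it is a short step to the
uniqueness of $\pml$, but it remains to be said which functors and
monads have a law at all.

The main contribution of this paper is an answer to that question, for
finitary functors and monads. Over the monad $\Dinf$ of countable
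distributions, a functor has a law if and only if it is analytic
(Theorem~\ref{FunctorThm}), and a monad has a law if and only if it
can be presented without duplicating variables
(Theorem~\ref{MonadThm}). There is never more than one law. Over the
monad $\Dst$ of finite distributions the same holds for continuous
laws. Thus the known sufficient conditions are necessary.

The reason is that multisets are hidden inside every law. Substitute
distributions for the variables of a term, apply the law, and ask for
the probability that the result uses only elements from a given
subset. This probability turns out to be multiplicative, and therefore
a product of powers. Positivity forces the exponents to be natural
numbers, or infinite. When they are finite they count samples, exactly
as multiplicities do for $\pml$.

One would hope that continuity is superfluous for $\Dst$. It is not:
there is a monad, presented by three equations, that distributes over
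$\Dst$ but not over $\Dinf$, and there is a monad with two different
laws. We do not classify the discontinuous laws. We do show that they
arise only from infinite exponents, that they do not occur among
varieties of monoids, and that no law of any kind is compatible with a
Taylor term (Theorem~\ref{TaylorThm}).

Sections~\ref{DstSec} and~\ref{FunctorSec} fix notation for channels
and for finitary functors, and Section~\ref{SampleSec} treats the law
of independent sampling. The central construction, of multiplicities,
is in Section~\ref{MultSec}. It leads to the classification of
functors and of monads in Sections~\ref{FunClassSec}
and~\ref{MonClassSec}, which is applied to variations on multisets in
Section~\ref{MltSec}. Section~\ref{ZipSec} is about multizip, and
Section~\ref{DiscSec} about laws without continuity.

\section{Distributions, channels and laws}\label{DstSec}

We write $\Dinf(X)$ for the set of functions $\omega\colon X\to[0,1]$
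with sum $1$, and $\Dst(X)$ for the subset of those with finite
support. Both form monads. When an argument applies to either of them
we write $\Dany$. We use ket notation $\sum_x \omega(x)\ket{x}$, put
$\omega(B) = \sum_{x\in B}\omega(x)$, and call the elements of
$\supp(\omega)$ the \emph{outcomes} of $\omega$. A number $n$ is also
used as a set with $n$ elements.

A \emph{channel} $f\colon X\chanto Y$ is a function $X\to\Dany(Y)$.
Channels form the Kleisli category $\Kl(\Dany)$, with composition
$\klafter$. Ordinary functions are regarded as channels via the unit.

Let $F$ be a functor on sets. A \emph{pre-law} for $F$ is a natural
transformation $\lambda\colon F\Dany\Rightarrow\Dany F$ that commutes
with the unit of $\Dany$. It is a \emph{law} if it commutes with the
multiplication of $\Dany$ too. We think of $t\in F(X)$ as a term, and
use substitution notation, for a function $h$ and a channel $f$:
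\[ t[h] \coloneqq F(h)(t) \qquad\quad
   t[f] \coloneqq \lambda\big(F(f)(t)\big). \]
By the unit axiom the two notations are compatible. The multiplication
axiom says:
\begin{equation}\label{ChainEqn}
t[g\klafter f](u) \;=\; \sum_{v}\, t[f](v)\cdot v[g](u).
\end{equation}
In words, one may first draw $v$ from $t[f]$ and then $u$ from $v[g]$.
For a pre-law, \eqref{ChainEqn} holds whenever $f$ or $g$ is a
function. Laws correspond to liftings $\overline{F}$ of $F$ to
$\Kl(\Dany)$, via $\overline{F}(f)(t) = t[f]$. A law is called
\emph{continuous} if for finite $X,Y$ each probability $t[f](u)$
depends continuously on the stochastic matrix $f\colon X\chanto Y$.

For a monad $S$, a \emph{law of monads} is a law for which the unit
and multiplication of $S$ are natural with respect to channels. By
Beck's theorem~\cite{Beck69} these correspond to liftings of the monad
$\Dany$ to $S$-algebras. An algebra $\alpha\colon S(A)\to A$ is lifted
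to $\Dany(\alpha)\circ\lambda$, with carrier $\Dany(A)$.

The next result appears in~\cite[Thm.~3.1]{BlochF26}, for $\Dst$; see
also~\cite{Bartels04}. We include a proof that covers $\Dinf$ as well.

\begin{lemma}\label{ProductLem}
The product $\omega_1\otimes\cdots\otimes\omega_n$ is the only map
$\prod_i\Dany(X_i)\to\Dany(\prod_i X_i)$ that is natural in each
$X_i$.
\end{lemma}

\begin{proof}
Take such a map, and a point $(x_1,\ldots,x_n)$. Naturality along the
indicator functions of the $x_i$ shows that the probability of this
point is $g(\omega_1(x_1),\ldots,\omega_n(x_n))$, for one fixed
function $g\colon[0,1]^n\to[0,1]$. Merging two points of a
three-element set shows that $g$ is additive in each argument. Being
non-negative, it is linear in each argument. Singleton sets give
$g(1,\ldots,1)=1$. \QED
\end{proof}

\section{Functors and their variables}\label{FunctorSec}

A functor $F$ is \emph{finitary} if each $t\in F(X)$ is an
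\emph{instance} $s[h]$ of some $s\in F(Y)$ with $Y$ finite. Say that
$A\subseteq X$ supports $t$ if $t[g]=t[h]$ for all functions $g,h$
that agree on $A$. If $A$ and $B$ support $t$, then so does $A\cap B$:
compare $g$ and $h$ with the function that is $g$ on $A$ and $h$
elsewhere (\textit{cf.}~\cite{Trnkova69}). Hence for finitary $F$
there is a least supporting set. It is finite, and we call it the set
$\var(t)$ of \emph{variables} of $t$.

\begin{lemma}\label{VarLem}
Let $F$ be finitary, and $t\in F(X)$.
\begin{enumerate}
\item\label{VarLemFun} For a function $h$ one has $\var(t[h])\subseteq
  h(\var(t))$, with equality if $h$ is injective on $\var(t)$.
\item\label{VarLemChan} Given a pre-law and a channel $f\colon
  X\chanto Y$, each outcome $u$ of $t[f]$ satisfies:
\[ \var(u) \;\subseteq\; \textstyle\bigcup_{x\in\var(t)}\supp(f(x)). \]
\end{enumerate}
\end{lemma}

\begin{proof}
The inclusion in the first point is immediate. For the equality we may
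assume $X\neq\emptyset$, and choose $k$ such that $k\circ h$ is the
identity on $\var(t)$. Then $t=t[h][k]$, so $t[h]$ has at least as
many variables as $t$.

For the second point, call the union $B$. Let $g\colon Y\to Y+Y$ be
the first coprojection, and let $h$ be the first coprojection on $B$
and the second one elsewhere. The channels $g\klafter f$ and
$h\klafter f$ agree on $\var(t)$, so $t[g\klafter f]=t[h\klafter f]$.
Hence $u[h]=u'[g]$ for some $u'$. Since $h$ is injective,
$h(\var(u))=\var(u[h])\subseteq g(Y)$, and so $\var(u)\subseteq B$.
\QED
\end{proof}

The first inclusion can be strict. For instance, in the free Abelian
group, $\ket{a}-\ket{b}$ loses both its variables when $a$ and $b$ are
merged. Our arguments have to allow for this.

Each functor is a coproduct of \emph{components} $F_c$, for $c\in
F(1)$, where $F_c(X)$ contains the $t$ with $t[!]=c$, for $!\colon
X\to 1$. Since $!\klafter f={!}$, the outcomes of $t[f]$ lie in the
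same component as $t$. We call $F$ \emph{componentwise bounded} if in
each component there is a finite bound on the number of variables.

For a group $G$ of permutations of $n$, let $X^n/G$ be the set of
orbits of $n$-tuples, with quotient map $\acc\colon X^n\to X^n/G$.
Following Joyal~\cite{Joyal86}, we call $F$ \emph{analytic} if:
\[ F(X) \;\cong\; \coprod_{c}\, X^{n_c}/G_c, \]
with the proviso that we ask for this natural isomorphism only on
\emph{non-empty} sets $X$. The value $F(\emptyset)$ is irrelevant for
laws: as $\Dany(\emptyset)=\emptyset$, the unit axiom fixes
$\lambda_\emptyset$ and implies all other requirements on it.

The variables of $\acc(a)$ are the entries of $a$, so analytic
functors are componentwise bounded. The multiset functor $\Mlt$ is
analytic. Its components are $\Mlt[K](X)=X^K/G$, with $G$ the full
symmetric group.

\section{The sampling law}\label{SampleSec}

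On a component $X^n/G$ of an analytic functor, the \emph{sampling law}
is given by:
\begin{equation}\label{SampleEqn}
\acc(\omega_1,\ldots,\omega_n) \,\longmapsto\,
\sum_{a\in X^n} \Big(\prod_i\omega_i(a_i)\Big)\bigket{\acc(a)}.
\end{equation}
For multisets this is $\pml$. Its existence is
known~\cite{MiliusPS09,Jacobs21}. Uniqueness needs surprisingly
little.

\begin{proposition}\label{SampleProp}
An analytic functor has exactly one pre-law over $\Dany$,
namely~\eqref{SampleEqn}. It is a continuous law. In particular, $\pml$
is the only pre-law for $\Mlt[K]$ and for $\Mlt$.
\end{proposition}

\begin{proof}
The product $\bigotimes\colon\Dany(X)^n\to\Dany(X^n)$ is a law and
commutes with permutations. It therefore descends along the
surjections $\acc$ to the law~\eqref{SampleEqn}, whose probabilities
are polynomials.

Let $\lambda$ be any pre-law. It preserves components, so consider
$X^n/G$, where we may assume $n\geq 1$. Take distributions $\omega_i$
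on sets $X_i$, and view them as distributions on $X_1+\cdots+X_n$. The
projection of this coproduct to $n$ turns each $\omega_i$ into a point
distribution. By the unit axiom, it thus sends each outcome of
$\lambda(\acc(\omega_1,\ldots,\omega_n))$ to $\acc(1,\ldots,n)$. Such
an outcome is $\acc(x_1,\ldots,x_n)$ for unique $x_i\in X_i$. We
obtain a distribution on $\prod_i X_i$, naturally in each $X_i$, which
is the product by Lemma~\ref{ProductLem}. Now take all $X_i=X$ and use
naturality along the codiagonal. \QED
\end{proof}

\section{Multiplicities}\label{MultSec}

In this section $F$ is a finitary functor with an arbitrary law over
$\Dany$. No continuity is assumed.

A channel $f\colon X\chanto Y$ is called a \emph{splitting} if there
is a function $\pi\colon Y\to X$ with $\pi\klafter f=\idmap$. An
example is the \emph{graph} $x\mapsto\sum_z g(x)(z)\ket{x,z}$ of any
channel $g$. A special case is the uniform splitting:
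\[ \upsilon_N\colon X\chanto X\times N \qquad
   \upsilon_N(x) \coloneqq \textstyle\sum_{j\in N}\frac{1}{N}\ket{x,j}. \]
For a splitting $f$, each outcome $u$ of $t[f]$ satisfies $u[\pi]=t$.
This has two consequences.
\begin{itemize}
\item[(a)] $\var(t)\subseteq\pi(\var(u))$.
\item[(b)] If $\iota\colon X\to Y$ is such that $\iota\circ\pi$ is the
  identity on $\var(u)$, then $u=t[\iota]$.
\end{itemize}

\begin{example}
Take $F=\Mlt$ with $\pml$, and $t=2\ket{a}+1\ket{b}$. A draw from
$t[f]$ consists of two samples from $f(a)$ and one from $f(b)$. The
probability that all of them lie in a subset $B$ is $f(a)(B)^2\cdot
f(b)(B)$. Thus the multiplicities of $t$ can be read off from the law.
\end{example}

A formula of this kind holds for every law. We use the conventions
$0^0=1$, $1^\infty=1$, and $p^\infty=0$ for $p<1$.

\begin{theorem}\label{MultThm}
For each finite set $X$ and $t\in F(X)$ there is a \emph{multiplicity}
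function $m_t\colon X\to\NNO\cup\{\infty\}$, non-zero precisely on
$\var(t)$, such that for each splitting $f\colon X\chanto Y$ and
subset $B\subseteq Y$,
\begin{equation}\label{MultEqn}
t[f]\big(\{u \mid \var(u)\subseteq B\}\big)
\;=\; \prod_{x\in X} f(x)(B)^{m_t(x)}.
\end{equation}
\end{theorem}

\begin{proof}
For $p\in[0,1]^X$ define a splitting $\ell_p\colon X\chanto X\times 2$
by:
\[ \ell_p(x) \;\coloneqq\; p_x\ket{x,1} + (1-p_x)\ket{x,0}. \]
Let $r(p)$ be the probability that a draw from $t[\ell_p]$ has all its
variables in $X\times\{1\}$. We proceed in four steps.

\emph{The left side of~\eqref{MultEqn} equals $r(p)$, for
$p_x=f(x)(B)$.} Let $\chi(y)$ be $(\pi(y),1)$ for $y\in B$, and
$(\pi(y),0)$ otherwise. Then $\chi\klafter f=\ell_p$, and
$\var(u)\subseteq B$ implies $\var(u[\chi])\subseteq X\times\{1\}$. So
the left side is at most $r(p)$.

For the other inequality write $f=g\klafter\ell_p$, where $g(x,1)$ is
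$f(x)$ conditioned on $B$, and $g(x,0)$ is $f(x)$ conditioned on its
complement. When the condition has probability zero, the value is
arbitrary. Draw $v$ from $t[\ell_p]$, and then $u$ from $v[g]$. With
probability $r(p)$, all variables of $v$ are of the form $(x,1)$. They
have $p_x>0$ by Lemma~\ref{VarLem}\,(\ref{VarLemChan}), and the same
lemma then gives $\var(u)\subseteq B$. By~\eqref{ChainEqn}, the left
side is at least $r(p)$.

\emph{One has $r(p\cdot q)=r(p)\cdot r(q)$, for the pointwise product
$p\cdot q$.} This time, consider the splitting:
\[ g(x,i) \;\coloneqq\; q_x\ket{x,i,1} + (1-q_x)\ket{x,i,0}, \]
and $B=X\times\{1\}\times\{1\}$. Draw $v$ from $t[\ell_p]$ and $u$
from $v[g]$. By the first step, applied to $g\klafter\ell_p$, the
event $\var(u)\subseteq B$ has probability $r(p\cdot q)$. By~(a) it
can only occur if $\var(v)\subseteq X\times\{1\}$, which has
probability $r(p)$. In that case $v=t[\iota]$ by~(b), where
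$\iota(x)=(x,1)$, so that $u$ is drawn from $t[g\circ\iota]$. The
first step, applied to $g\circ\iota$, shows that the conditional
probability of $\var(u)\subseteq B$ is $r(q)$.

\emph{The function $r$ is a product of powers.} Let $r_x(z)$ be the
value of $r$ on the vector with $z$ at position $x$ and $1$ elsewhere.
Then $r(p)=\prod_x r_x(p_x)$. Each $r_x\colon[0,1]\to[0,1]$ is
multiplicative, hence monotone, and $r_x(1)=1$. If $x\notin\var(t)$,
then $r_x$ is constantly $1$, by
Lemma~\ref{VarLem}\,(\ref{VarLemChan}), and we put $m_t(x)=0$.

Let $x\in\var(t)$, and let $p$ be $\frac{1}{2}$ at $x$ and $1$
elsewhere. Put $B_1=X\times\{1\}$, and let $B_0$ be $B_1$ with $(x,1)$
replaced by $(x,0)$. Under $t[\ell_p]$ the two events
$\var(u)\subseteq B_i$ both have probability $r_x(\frac{1}{2})$, and
they are disjoint by~(a). So $r_x(\frac{1}{2})\leq\frac{1}{2}$, and
$r_x(0)=r_x(0)\cdot r_x(\frac{1}{2})$ gives $r_x(0)=0$. If $r_x$
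vanishes somewhere in $(0,1)$, then it vanishes on $[0,1)$, by taking
powers. Otherwise $z\mapsto-\log r_x(e^{-z})$ is additive and
non-negative on $[0,\infty)$, and thus linear. In both cases
$r_x(z)=z^k$ for some $k\in[1,\infty]$. We put $m_t(x)=k$, so
that~\eqref{MultEqn} holds.

\emph{A finite exponent $k$ is an integer.} Suppose not, and put
$j=\lceil k\rceil+1$. Split $x$ uniformly into $j+1$ points, and leave
the other elements of $X$ as they are. By~\eqref{MultEqn} and
inclusion-exclusion, the probability that $j$ given ones among these
points all occur in $\var(u)$ is:
\[ \frac{1}{(j+1)^k}\,\sum_{i=0}^{j}(-1)^{j-i}\binom{j}{i}(i+1)^k. \]
By the mean value theorem for finite differences, the sum equals
$k(k-1)\cdots(k-j+1)\,\xi^{k-j}$ for some $\xi>1$. Here $k-j+1$ is
negative and all other factors are positive. So the probability is
negative, which is impossible. \QED
\end{proof}

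As far as variables are concerned, a law thus behaves like $\pml$,
except that it may take `infinitely many' samples.

\begin{corollary}\label{MultCor}
Let $t$ and $f$ be as in Theorem~\ref{MultThm}, and draw $u$ from
$t[f]$.
\begin{enumerate}
\item\label{MultCorFin} If $m_t$ is finite everywhere, then $\var(u)$
  is distributed like the set of elements obtained by taking $m_t(x)$
  samples from $f(x)$ for each $x$, all independently.
\item\label{MultCorInf} If $m_t(x)=\infty$, then
  $\supp(f(x))\subseteq\var(u)$ for every outcome $u$.
\end{enumerate}
\end{corollary}

\begin{proof}
The two random finite sets in the first point have the same
probability of being contained in $B$, for each $B$. By M\"obius
inversion they have the same distribution. For the second point, let
$B$ in~\eqref{MultEqn} be the complement of one element of
$\supp(f(x))$. \QED
\end{proof}

\section{Functors over distributions}\label{FunClassSec}

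We keep $F$ and its law, and pass from sets of variables to terms.
Call $s\in F(Y)$, with $Y$ finite, \emph{sampled} if for each channel
$f\colon Y\chanto Z$,
\[ s[f] \;=\; \sum_{a\colon Y\to Z}
   \Big(\prod_{y\in Y} f(y)(a(y))\Big)\bigket{s[a]}. \]
Elements of $F(\emptyset)$ are sampled, and so are instances of
sampled elements along injections between finite sets. The instances
of sampled elements, along arbitrary functions, form a subfunctor
$F^\circ\subseteq F$, which we call the \emph{core} of the law.

\begin{proposition}\label{CoreProp}
For finite $X$, an element $t\in F(X)$ is in the core if and only if
$m_t$ is finite everywhere.
\end{proposition}

\begin{proof}
If $t$ is an instance of a sampled $s\in F(Y)$, then for each $N$ the
outcomes of $t[\upsilon_N]$ have at most $|Y|$ variables. By
Corollary~\ref{MultCor}\,(\ref{MultCorInf}) no multiplicity is
infinite.

Conversely, let $k=\sum_x m_t(x)$ be finite, where we may assume
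$X\neq\emptyset$. Put $N=k+1$ and $Y=X\times N$. By
Corollary~\ref{MultCor}\,(\ref{MultCorFin}) there is an outcome $s\in
F(Y)$ of $t[\upsilon_N]$ with exactly $k$ variables. Since $t=s[\pi]$,
it suffices to show that $s$ is sampled.

Each outcome of $s[\upsilon_N]$ is an outcome of
$t[\upsilon_N\klafter\upsilon_N]$, so it has at most $k$ variables.
Hence $\sum_y m_s(y)\leq k$, since otherwise Corollary~\ref{MultCor}
would give an outcome with at least $k+1$ variables. It follows that
$m_s$ is $1$ on $\var(s)$ and $0$ elsewhere.

Now take $f\colon Y\chanto Z$, with graph $\hat{f}$, and draw $u$ from
$s[\hat{f}]$. Then $\var(u)=\{(y,z_y)\mid y\in\var(s)\}$, where the
$z_y$ are independent samples from the $f(y)$. By~(b) we have
$u=s[\langle\idmap,a\rangle]$, for any $a\colon Y\to Z$ with
$a(y)=z_y$ on $\var(s)$. Projecting to $Z$ gives the required formula
for $s[f]$. \QED
\end{proof}

The next lemma says that an equation between instances of sampled
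elements always comes from one without repeated variables.

\begin{lemma}\label{SeparateLem}
Let $s\in F(Y)$ and $s'\in F(Y')$ be sampled, with $s[a]=s'[a']$ for
functions $a\colon Y\to X$ and $a'\colon Y'\to X$. Then there are a
number $N$ and \emph{injections} $b\colon Y\to X\times N$ and
$b'\colon Y'\to X\times N$ with:
\[ \pi_1\circ b=a \qquad \pi_1\circ b'=a' \qquad s[b]=s'[b']. \]
\end{lemma}

\begin{proof}
Write $t=s[a]=s'[a']$. A draw from $t[\upsilon_N]=s[\upsilon_N\circ a]$
is $s[b]$, where $b(y)=(a(y),j_y)$ with independent uniform $j_y\in
N$. For large $N$ this $b$ is injective with probability above
$\frac{1}{2}$. So $t[\upsilon_N]$ gives mass above $\frac{1}{2}$ to
the set of elements $s[b]$ with $b$ injective and $\pi_1\circ b=a$.
The same holds for $s',a'$, and therefore the two sets meet. \QED
\end{proof}

\begin{proposition}\label{CoreAnalyticProp}
The core of any law is analytic.
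\end{proposition}

\begin{proof}
Consider a non-empty component $F_c^\circ$. Choose a sampled $s\in
F_c(Y)$ with $Y\neq\emptyset$, and put $V=\var(s)$. For
$X\neq\emptyset$ there is a natural map $X^V\to F_c^\circ(X)$, which
extends a function on $V$ arbitrarily to $a\colon Y\to X$ and returns
$s[a]$.

This map is surjective. Indeed, each element of $F_c^\circ(X)$ is an
instance of a sampled $s'\in F_c(Y')$ with $Y'\neq\emptyset$. Since
$s[!]=s'[!]$, Lemma~\ref{SeparateLem} gives $s[b]=s'[b']$ with $b'$
injective. Applying a left inverse of $b'$ shows that $s'$ is an
instance of $s$.

Let $G$ be the group of permutations $\sigma$ of $V$, extended to $Y$
by the identity, with $s[\sigma]=s$. Our map is constant on
$G$-orbits. Conversely, suppose $s[a]=s[a']$, and take $b,b'$ from
Lemma~\ref{SeparateLem}. Then $b(V)=\var(s[b])=b'(V)$, so that
$b'=b\circ\sigma$ on $V$, for a permutation $\sigma$ of $V$. From
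$s[\sigma][b]=s[b']=s[b]$ and a left inverse of $b$ we get $\sigma\in
G$. Finally, $a'=a\circ\sigma$ on $V$. Hence $F_c^\circ(X)\cong
X^V/G$. \QED
\end{proof}

\begin{theorem}\label{FunctorThm}
For a finitary functor $F$ the following are equivalent.
\begin{enumerate}
\item $F$ has a law over $\Dinf$.
\item $F$ has a continuous law over $\Dst$.
\item $F$ is componentwise bounded and has a law over $\Dst$.
\item $F$ is analytic.
\end{enumerate}
In that case the sampling law is the only law, and even the only
pre-law, over either monad.
\end{theorem}

\begin{proof}
Proposition~\ref{SampleProp} gives uniqueness, and shows that the last
point implies the others. Assume one of the first three points. By
Propositions~\ref{CoreProp} and~\ref{CoreAnalyticProp} it suffices to
show that all multiplicities are finite, since then $F=F^\circ$. So
suppose $m_t(x)=\infty$. We apply
Corollary~\ref{MultCor}\,(\ref{MultCorInf}) in each case.

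In the first case, choose a splitting $f$ for which $f(x)$ has
infinite support. The outcomes of $t[f]$ then have infinitely many
variables, which is impossible.

In the second case, let $\iota(y)=(y,1)$ for $y\in X$. The
distribution $t[\ell_p]$ gives probability $1$ to $t[\iota]$ when $p$
is constantly $1$. It gives probability $0$ to $t[\iota]$ when
$p_x<1$, since then $(x,0)$ is a variable of each outcome. This
contradicts continuity.

In the third case, the outcomes of $t[\upsilon_N]$ lie in the
component of $t$ and have at least $N$ variables, for every $N$. \QED
\end{proof}

\section{Monads over distributions}\label{MonClassSec}

An equation is called \emph{non-duplicating} if each variable occurs
at most once on the left and at most once on the right. Examples are
associativity, commutativity, $x\cdot 1=x$ and $x\cdot 0=0$.
Non-examples are $x\cdot x=x$ and $x\cdot(y+z)=x\cdot y+x\cdot z$. We
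come to the main result.

\begin{theorem}\label{MonadThm}
For a finitary monad $S$ the following are equivalent.
\begin{enumerate}
\item There is a law of monads $S\Dinf\Rightarrow\Dinf S$.
\item There is a continuous law of monads $S\Dst\Rightarrow\Dst S$.
\item $S$ is componentwise bounded and there is a law of monads
  $S\Dst\Rightarrow\Dst S$.
\item $S$ has a presentation by finitary operations and
  non-duplicating equations.
\end{enumerate}
In that case the functor $S$ is analytic, and the sampling law is the
only law over either monad.
\end{theorem}

\begin{proof}
That the last point yields a law is
known~\cite{ManesM07,DahlqvistPS18,FujiiTMH26}, and we recall why.
For an algebra $A$, let each operation act on $\Dany(A)$ by
independent sampling of its arguments. By induction, each term without
repeated variables then acts in the same way; unused variables do no
harm, since distributions have mass $1$. So $\Dany(A)$ satisfies the
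equations. The maps $\Dany(h)$, for homomorphisms $h$, and the unit
and multiplication of $\Dany$ are homomorphisms. Thus the monad
$\Dany$ lifts, and we have laws of monads over both $\Dinf$ and
$\Dst$. Theorem~\ref{FunctorThm} shows that $S$ is analytic and that
both are the sampling law. This gives the first three points, and the
final claim.

Conversely, assume one of the first three points. Then $S=S^\circ$, by
the proof of Theorem~\ref{FunctorThm}. Let $\Sigma$ be the signature
whose $n$-ary symbols are the sampled elements of $S(n)$. Let $E$
contain all non-duplicating $\Sigma$-equations that hold in all
$S$-algebras. There is a map of monads from the monad presented by
$(\Sigma,E)$ to $S$. It is surjective since $S=S^\circ$. It remains to
prove injectivity.

We claim that a $\Sigma$-term $e$ without repeated variables, in
variables among $x_1,\ldots,x_n$, denotes a sampled element $s\in
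S(n)$. Since we have a law of monads, $\Dany(A)$ is an $S$-algebra for
each $S$-algebra $A$. The symbols of $\Sigma$ act on it by independent
sampling, and by induction so does $e$. Take $A=S(Z)$ and a channel
$f\colon n\chanto Z$. The value of $e$ on the arguments
$\Dany(\eta)(f(i))$ is $s[f]$, by naturality of $\lambda$. This proves
the claim.

The equation $e=s(x_1,\ldots,x_n)$ is thus in $E$. Each $\Sigma$-term
arises from such an $e$ by identifying variables, so it is provably
equal to a term $s(a_1,\ldots,a_n)$ with a single symbol. Suppose two
terms $s(a)$ and $s'(a')$ of this form have the same value in $S(X)$.
Lemma~\ref{SeparateLem} gives a valid equation $s(b)=s'(b')$ with
$b,b'$ injective. It belongs to $E$, and the substitution $\pi_1$
turns it into $s(a)=s'(a')$. \QED
\end{proof}

\begin{example}
For componentwise bounded monads the theorem decides the existence of
a law over $\Dst$, with no continuity assumption. Consider the monad
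of free commutative semirings. As a functor it is $\Mlt\Mlt$, which is
analytic, so the only candidate is the sampling law. For this law $xy$
and $x+y$ are sampled, but $x(y+z)=xy+xz$ is not, since $x$ has
multiplicity $2$. By the claim in the above proof there is no law of
monads.
\end{example}

\section{Application to multiset monads}\label{MltSec}

There are two obvious ways to vary the multiset monad: one can change
the multiplicities, or the equations. We begin with the first. For a
semiring $R$, write $\Mlt_R(X)$ for the set of finite formal sums
$\sum_i r_i\ket{x_i}$ with $r_i\in R$.

\begin{corollary}\label{SemiringCor}
Let $R$ be a semiring with $0\neq 1$. The monad $\Mlt_R$ distributes
over $\Dinf$, or continuously over $\Dst$, if and only if $(R,+)$ is
the free commutative monoid on a subset $\Gamma\subseteq R$ such that
$1\in\Gamma$ and $\Gamma\cup\{0\}$ is closed under multiplication.
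\end{corollary}

\begin{proof}
Given $\Gamma$, an $R$-module is a commutative monoid with a unary
operation for each $\gamma\in\Gamma$, subject to:
\[ \begin{array}{c}
\gamma(x+y)=\gamma x+\gamma y \qquad \gamma 0=0 \\[0.2em]
1x=x \qquad \gamma(\delta x)=(\gamma\delta)x,
\end{array} \]
where the last term is read as the constant $0$ if $\gamma\delta=0$.
These equations are non-duplicating.

Conversely, suppose there is such a law, so that $\Mlt_R$ is analytic.
The component of $r\in R$ consists of the instances of one element
$\sum_{i\leq n(r)}r_i\ket{i}$, with all $r_i\neq 0$. Thus $n(r)$ is
the largest number of non-zero summands with sum $r$. We have
$n(0)=0$, since a decomposition of $0$ can be repeated. Put
$\Gamma=\{r\mid n(r)=1\}$. By maximality each $r_i$ is in $\Gamma$.
If also $r=\sum_j\gamma_j$ with $\gamma_j\in\Gamma$, then
$\sum_j\gamma_j\ket{j}$ is an instance of $\sum_i r_i\ket{i}$. So the
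$r_i$ can be put into groups with sums $\gamma_j$, and each group must
be a singleton. Hence $\Gamma$ generates $(R,+)$ freely.

Finally, by~\eqref{SampleEqn}, the unary operation $x\mapsto rx$ is
sampled if and only if $n(r)\leq 1$. By the claim in the proof of
Theorem~\ref{MonadThm}, such operations include the identity and are
closed under composition. \QED
\end{proof}

When we change the equations, continuity is not needed.

\begin{corollary}\label{MonoidCor}
Let $S$ be the monad of a non-trivial variety of monoids. There is a
law of monads $S\Dst\Rightarrow\Dst S$ if and only if $S$ is the list
monad or the multiset monad. The law is unique.
\end{corollary}

\begin{proof}
Existence and uniqueness for lists and multisets follow from
Theorem~\ref{MonadThm}. Conversely, given a law, $\Dst$ lifts to the
variety. The unit of the monoid $\Dst(A)$ is $\ket{1}$.

Take $\omega_i\in\Dst(X_i)$ and $A=S(X_1)\times\cdots\times S(X_n)$.
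Embed $X_i$ in the $i$-th factor, with $1$ in the other factors, and
multiply the $\omega_i$ in $\Dst(A)$. The projections are
homomorphisms, so the result has marginals $\omega_i$. It is thus a
distribution on $\prod_i X_i$, naturally in each $X_i$, and it equals
$\omega_1\otimes\cdots\otimes\omega_n$ by Lemma~\ref{ProductLem}.

The monoid $C=S(1)$ is commutative, with generator $a\neq 1$. When all
$X_i=C$, multiplication gives a homomorphism $A\to C$. Hence the
product in $\Dst(C)$ is convolution. In particular the $n$-th power of
$(1-\varepsilon)\ket{1}+\varepsilon\ket{a}$ gives mass
$1-n\varepsilon+O(\varepsilon^2)$ to $1$. Since $\Dst(C)$ is in the
variety, no equation $x^n=x^{n'}$ with $n\neq n'$ is valid. By setting
all variables but one to $1$, we see that in a valid equation each
variable occurs equally often on both sides.

The components of $S$ therefore consist of the words of a fixed length
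$n$. So $S$ is componentwise bounded, and thus analytic. The word
$x_1\cdots x_n$ has the largest number of variables in its component,
so this component is the quotient of the words of length $n$ by a
permutation group. If all these groups are trivial, $S$ is the list
monad. Otherwise there is a valid equation $x_1\cdots x_n =
x_{\sigma(1)}\cdots x_{\sigma(n)}$ with $\sigma\neq\idmap$. Choose two
variables whose order is reversed and set the others to $1$. This
gives commutativity, and so $S=\Mlt$. \QED
\end{proof}

\section{Zipping}\label{ZipSec}

The monoidal structure $\mzip$ of~\cite{Jacobs21} is forced as well,
and it exists on each component of each analytic functor. Let $\zip$
turn a pair of $n$-tuples into an $n$-tuple of pairs. For $F(X)=X^n/G$
define a channel $\gzip\colon F(X)\times F(Y)\chanto F(X\times Y)$,
sending the pair $(\acc(a),\acc(b))$ to:
\[ \sum_{\sigma\in G}\,\frac{1}{|G|}\,
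   \bigket{\acc(\zip(a,b\circ\sigma))}. \]
This does not depend on the representatives $a,b$. For the full
symmetric group it is $\mzip$.

\begin{theorem}\label{ZipThm}
The lifting of $X\mapsto X^n/G$ to $\Kl(\Dany)$ has exactly one lax
monoidal structure, given by $\gzip$. In particular, $\mzip$ is the
only one for $\Mlt[K]$.
\end{theorem}

\begin{proof}
As $F(1)=1$, there is only one choice of unit, and the unit axioms
hold for $\gzip$. Both sides of the associativity axiom give the
distribution of $\acc(\zip(a,b\circ\sigma,c\circ\tau))$, for
independent uniform $\sigma,\tau\in G$. Both sides of the naturality
square for channels $f,g$ give the distribution of
$\acc(\zip(x,y\circ\sigma))$, where $\sigma$ is uniform and $x_i,y_i$
are independent samples from $f(a_i),g(b_i)$.

Let $\phi$ be any lax monoidal structure, and put $s=\acc(\idmap_n)\in
F(n)$. By naturality along $!\colon n\to 1$ and the unit axioms, both
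projections send each outcome of $\phi(s,s)$ to $s$. These outcomes
are thus among the $|G|$ elements $\acc(\zip(\idmap,\sigma))$, for
$\sigma\in G$. The maps $\idmap\times\tau$, for $\tau\in G$, permute
these elements transitively, and they preserve $\phi(s,s)$ since
$s[\tau]=s$. So $\phi(s,s)$ is uniform. Naturality along $a\times b$
gives $\phi=\gzip$. \QED
\end{proof}

\section{Laws without continuity}\label{DiscSec}

It is natural to expect that Theorem~\ref{MonadThm} holds for all laws
over $\Dst$. We first show that this is false, and then give an
obstruction that does apply to all laws.

Let $T$ be a monad, with Kleisli extension $h\mapsto h^\sharp$. The
\emph{semifree} monad on $T$, of Petri\c{s}an and
Sarkis~\cite{PetrisanS21}, is $S(X)=X+T(X)$. Its unit is the
coprojection $\kappa_1$. Its multiplication is
$[\idmap,\kappa_2\circ\epsilon^\sharp]$, where
$\epsilon=[\eta^T,\idmap]\colon S(X)\to T(X)$. The next construction
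combines two known ideas: a map of monads gives a weak distributive
law~\cite{Goy21}, and a weak law gives a proper one for the semifree
monad~\cite{PetrisanS21}. We check it directly.

\begin{proposition}\label{SemifreeProp}
A map of monads $\gamma\colon\Dany\Rightarrow T$ gives a law of monads
of $S$ over $\Dany$, via:
\[ \begin{array}{rcl}
(\kappa_1 x)[f] & \coloneqq & \Dany(\kappa_1)(f(x)) \\[0.3em]
(\kappa_2 t)[f] & \coloneqq &
   \bigket{\kappa_2\big((\gamma\circ f)^\sharp(t)\big)}.
\end{array} \]
Different maps $\gamma$ give different laws.
\end{proposition}

\begin{proof}
Since $\gamma$ is a map of monads, these formulas define a lifting
$\overline{S}$ of $S$. Naturality with respect to channels is
immediate for the unit of $S$, and for its multiplication on the first
summand. On the second summand it follows by Kleisli extension from:
\[ \epsilon^\sharp\circ\gamma\circ\overline{S}(f)
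   \;=\; (\gamma\circ f)^\sharp\circ\epsilon. \]
Here both sides send $\kappa_1 x$ to $\gamma(f(x))$, and $\kappa_2 t$
to $(\gamma\circ f)^\sharp(t)$. One recovers $\gamma$ from the law by
taking $t=\eta^T(x)$. \QED
\end{proof}

\begin{example}\label{ExoticEx}
\begin{enumerate}
\item Let $T$ be the non-empty finite powerset monad, with
  $\gamma=\supp\colon\Dst\Rightarrow T$. Then $S$ is presented by one
  binary operation and the equations:
\[ (xy)z=x(yz) \qquad xy=yx \qquad (xx)y=xy. \]
  It distributes over $\Dst$. But it is not componentwise bounded, so
  it has no non-duplicating presentation and no law over $\Dinf$.

\item Let $T=\Mlt_R$ for the ring
  $R=\mathbb{R}\otimes_{\mathbb{Q}}\mathbb{R}$. The ring maps
  $r\mapsto r\otimes 1$ and $r\mapsto 1\otimes r$ differ on irrational
  numbers, and give two maps of monads $\Dst\Rightarrow T$. So the
  finitary monad $S$ has two different laws over $\Dst$.

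\item For $T=\Dinf$ and $\gamma=\idmap$ we get a non-analytic monad
  that distributes over $\Dinf$. So `finitary' cannot be omitted from
  Theorems~\ref{FunctorThm} and~\ref{MonadThm} either.
\end{enumerate}
\end{example}

The first example differs from semilattices only in that $xx=x$ fails.
This suggests looking at idempotent operations. Call $t\in S(X)$
\emph{idempotent} if $t[!]=\eta(*)$ in $S(1)$. An idempotent $t\in
S(n)$ is a \emph{Taylor term} if for each $i\in n$ there are
$a,b\colon n\to 2$ with $a(i)\neq b(i)$ and $t[a]=t[b]$. Examples are
commutative idempotent operations, as in Plotkin's argument, and
Mal'cev operations, like $xy^{-1}z$. So semilattices, lattices, convex
sets, groups, rings and modules over rings all have Taylor terms. A
monad is \emph{non-trivial} if its unit is injective.

\begin{theorem}\label{TaylorThm}
A non-trivial monad $S$ with a Taylor term has no law of monads over
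$\Dany$. It does not even have a pre-law that commutes with the unit
of $S$.
\end{theorem}

\begin{proof}
Suppose there is such a pre-law. We show that each idempotent $t\in
S(X)$, with $X$ finite and non-empty, singles out an element of $X$,
in a natural way. Let $u\in S(X\times 3)$ be an outcome of
$t[\upsilon_3]$.

Call three functions $a_0,a_1,a_2\colon X\to 3$ a \emph{rainbow} if
they take three different values at each point. A rainbow determines
$h\colon X\times 3\to 3$, via $h(x,a_j(x))=j$. The channel
$h\klafter\upsilon_3$ is constant, with the uniform distribution
$\omega$ as value. By idempotence, $t[h\klafter\upsilon_3] =
\lambda(\eta(\omega)) = \Dany(\eta)(\omega)$. Hence $u[h]=\eta(j)$ for
some $j\in 3$.

For $a\colon X\to 3$, let $\chi_a\colon X\times 3\to 2$ be the
indicator function of the graph of $a$. Each $a$ is part of a rainbow,
so $\chi_a$ factors through such an $h$. Therefore
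$u[\chi_a]=\eta(\beta_u(a))$ for a unique $\beta_u(a)\in\{0,1\}$, and
for each rainbow:
\begin{equation}\label{RainbowEqn}
\beta_u(a_0)+\beta_u(a_1)+\beta_u(a_2) \;=\; 1.
\end{equation}

We claim that there is a unique pair $d(u)=(x,z)$ such that
$\beta_u(a)=1$ if and only if $a(x)=z$. This is a form of a result of
Greenwell and Lov\'asz~\cite{GreenwellL74}, with the following direct
proof. Fix a position $x$ and values $p\neq q$. For $b\colon
X\setminus\{x\}\to 3$ put $\Delta(b)=\beta_u(p,b)-\beta_u(q,b)$. If
$b,b'$ differ everywhere, then both $(p,b),(q,b')$ and $(q,b),(p,b')$
extend to rainbows, with the same third member.
So~\eqref{RainbowEqn} gives $\Delta(b)=\Delta(b')$. For any two
functions there is a third that differs everywhere from both, and so
$\Delta$ is constant. It follows that $\beta_u(a)$ is a sum of
integer-valued functions of the separate values $a(x)$. As $\beta_u$
takes only the values $0,1$, at most one of these functions is
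non-constant. Now~\eqref{RainbowEqn} yields the claim.

Let $\theta(t)\in\Dst(X)$ be the distribution of the first coordinate
of $d(u)$, when $u$ is drawn from $t[\upsilon_3]$. For $k\colon X\to
X'$, a draw from $t[k][\upsilon_3]$ is given by $u'=u[k\times\idmap]$,
and $\beta_{u'}(a)=\beta_u(a\circ k)$. Hence:
\begin{equation}\label{ThetaEqn}
\theta(t[k]) \;=\; \Dst(k)(\theta(t)).
\end{equation}
Taking $X=1$ shows in particular that $\theta(\eta(x))=\ket{x}$.

An outcome $u$ is itself idempotent, since $u[\pi_1]=t$. Write
$d(u)=(x,z)$. If $a(x)\neq z$, then $u[\chi_a]=\eta(0)$, so that
$\theta(u)$ gives mass $0$ to the graph of $a$,
by~\eqref{ThetaEqn}. These graphs cover all points of $X\times 3$
except $(x,z)$. Thus $\theta(u)=\ket{x,z}$, and projecting gives
$\theta(t)=\ket{x}$.

Finally, if $t[a]=t[b]$, then~\eqref{ThetaEqn} gives $a(x)=b(x)$. So
$t$ is not a Taylor term. \QED
\end{proof}

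The Plotkin-style theorems of~\cite{ZwartM22} apply to many monads
besides $\Dst$, but they assume that a term which equals a variable
contains no other variables. This fails for groups, rings and
lattices, and it is not needed above.

Among conditions on idempotent operations that are preserved by maps
of monads, Theorem~\ref{TaylorThm} is optimal. We use Taylor's
theorem~\cite{Taylor77}: a finitary monad in which all operations are
idempotent, and which has no Taylor term, admits a map of monads to
the identity monad.

\begin{corollary}\label{TaylorCor}
A finitary monad in which all operations are idempotent admits a map
to a non-trivial monad that distributes over $\Dst$ if and only if it
has no Taylor term.
\end{corollary}

\begin{proof}
Maps of monads preserve Taylor terms, so one direction is
Theorem~\ref{TaylorThm}. The other is Taylor's theorem, since the
identity monad distributes over $\Dst$. \QED
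\end{proof}

\section{Final remarks}\label{ConclSec}

The parallel multinomial law has turned out to be the pattern for all
distributive laws of finitary functors and monads over countable
distributions, and for all continuous ones over finite distributions.
Every law assigns multiplicities to the variables of a term
(Theorem~\ref{MultThm}), and finiteness of these multiplicities leaves
only analytic functors, non-duplicating theories and independent
sampling (Theorems~\ref{FunctorThm} and~\ref{MonadThm}).

For an arbitrary law over finite distributions our description is
partial. The law is independent sampling on its analytic core, and
each term outside the core has a variable of infinite multiplicity.
Example~\ref{ExoticEx} shows that such terms do occur. A
classification of their behaviour remains open, as does a version of
these results for measurable spaces.

\end{document}
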